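\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\I{\mathcal I}
\def\HH{\mathcal H}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\eb{\varepsilon}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp double logarithmic inequalities]{Sharp double logarithmic inequalities and their extremals in all critical Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp form of the Brezis--Gallou\"et--Wainger inequality for the critical space $H^{d/p,p}$, for every $1<p<\infty$, on every closed Riemannian manifold and with an arbitrary supercritical Sobolev or H\"older norm under the logarithm. The optimal function in the inequality agrees with an explicit profile up to an algebraically small error. This gives the best logarithmic and double logarithmic constants, the constant term and the existence of extremals. For local norms, the same is proved for the Dirichlet problem in Lipschitz domains.
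\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}
The subject of this paper is the inequality of Brezis, Gallou\"et and Wainger \cite{BG,BW},
\begin{equation}\label{0.bgw}
\|u\|_{\infty}^{p'}\le\|u\|_{H^{d/p,p}}^{p'}\left(C_1\log\Big(1+\frac{\|u\|_{H^{s,q}}}{\|u\|_{H^{d/p,p}}}\Big)+C_2\right),\quad s>\frac dq,\quad p'=\frac p{p-1}.
\end{equation}
Bartuccelli, Deane and Zelik \cite{BDZ} found its sharp form for functions with zero mean on the square torus $\mathbb T^2$, with $p=q=s=2$:
\begin{equation}\label{0.bdz}
\|u\|_\infty^2\le\frac1{4\pi}\|\nabla u\|_2^2\big(\log\delta+\log(1+\log\delta)+L\big),\qquad\delta=\frac{\|\Delta u\|_2^2}{\|\nabla u\|_2^2}.
\end{equation}
They showed that the best $L$ exceeds its limiting value as $\delta\to\infty$, and hence is attained. Their proof rests on explicit Fourier series for the conditional extremals. Ilyin and Zelik \cite{IZ} extended the variational scheme to manifolds by means of Green's functions, still with two Hilbert norms.

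Outside the Hilbert setting, the sharp results known to us concern the Dirichlet problem. The double logarithm was found by Ibrahim, Majdoub and Masmoudi \cite{IMM} for $H^1_0\cap C^\alpha$ in a disc; see also \cite{Bir}. Morii, Sato and Wadade \cite{MSW} found both leading constants for $W_0^{1,d}\cap C^\alpha$ and obtained extremals in a ball. Besov and Triebel--Lizorkin versions are in \cite{MSSW}. Majdoub and Saanouni \cite{MaS} treated $H^2_0\cap C^\alpha$ in a ball of $\R^4$. These works use radial obstacle problems. For general $W_0^{m,d/m}$, Morii and Sawano \cite{MoS} gave lower bounds for the constants.

Our aim is to prove the result of \cite{BDZ} in the whole range of \eqref{0.bgw}. Let $M$ be a smooth closed connected Riemannian manifold of dimension $d\ge1$. Functions are real, $\bar u$ is the mean of $u$, and $\Lambda=(-\Delta)^{1/2}$. Fix $1<p<\infty$, put $m=d/p$, and choose an integer $0\le k\le m$. The critical seminorm is
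$$
\|u\|_X=\|\A u\|_{p},\qquad \A=\nabla^k\Lambda^{m-k}.
$$
The supercritical seminorm $\|u\|_Y$ is any of the following, with $\alpha:=s-d/q>0$:
\begin{itemize}
\item[(a)] $\|\nabla^l\Lambda^{s-l}u\|_q$, where $1<q<\infty$ and $0\le l\le s$ is an integer;
\item[(b)] $\|\nabla^su\|_q$, where $s\in\mathbb N$ and $q=\infty$ or $q=1$ (total variation);
\item[(c)] the H\"older seminorm of order $s\in(0,1)$, with $q=\infty$.
\end{itemize}
Their counterparts on $\R^d$ are denoted by $\A_0$ and $Y_0$. By homogeneity and rotation invariance, $|\A_0\log|x||=\ell|x|^{-m}$ with a constant $\ell>0$. For $k=0$ it equals $2^{m-1}\Gamma(\frac d2)\Gamma(\frac m2)/\Gamma(\frac{d-m}2)$, and for $k=m$ it is computed in \cite{MSS}. With $\omega=|\mathbb S^{d-1}|$, put
\begin{equation}\label{0.kappa}
a=(\omega\ell^p)^{-1/(p-1)},\qquad\kappa=\frac a{\alpha p}.
\end{equation}
We study the optimal function
\begin{equation}\label{0.theta}
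\Theta(\delta)=\sup\big\{\|u\|_\infty^{p'}:\ \bar u=0,\ \|u\|_X=1,\ \|u\|_Y^p\le\delta\big\}.
\end{equation}
Theorem \ref{Th.theta} states that $\Theta(\delta)=\Theta_0(\delta)+O(\delta^{-\gamma})$ for some $\gamma>0$, where
\begin{equation}\label{0.theta0}
\Theta_0(\delta)=\kappa\,\frac{(y+p-1)^{p'}}{y^{p'-1}},\qquad y-\log y=\log\delta+L_\infty-p,\quad y>1.
\end{equation}
The constant $L_\infty$ is the sum of a Euclidean term and a geometric term which does not depend on $Y$ except through the factor $1/\kappa$. From this we obtain, in Theorem \ref{Th.main}, the sharp inequality
\begin{equation}\label{0.main}
\|u\|_\infty^{p'}\le\kappa\|u\|_X^{p'}\big(\log\delta(u)+\log(1+\log\delta(u))+L\big),\qquad\bar u=0.
\end{equation}
Here $\delta(u)=\max\{\delta_0,\|u\|_Y^p/\|u\|_X^p\}$, and $\delta_0\ge1$ is any fixed number, whose role is to keep the logarithms defined. The best $L$ is strictly larger than $L_\infty$. It is attained for every $\delta_0$ if $s>m$, and for all $\delta_0$ above an explicit threshold if $s\le m$. For $M=\mathbb T^2$, $\A=\nabla$, $\|u\|_Y=\|\Delta u\|_2$ and $\delta_0=1$, this is \eqref{0.bdz}. Theorem \ref{Th.dom} gives the same results in Lipschitz domains for local norms, and the two leading constants in all bounded open sets. We do not address the uniqueness of extremals.

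In this generality there is no formula for the conditional extremals and no reduction to radial functions. We show instead that, on a wide annulus around its peak, a conditional extremal is algebraically close to a multiple of $\log|x|$ plus a constant. The proof uses a slowly varying weight, in the manner of Agmon \cite{Ag}. The extremal can then be cut into an inner and an outer part, much as in the theory of renormalised energies \cite{BBH}, and the inner part can be rescaled. The rate of convergence obtained in this way is what yields extremals, since the gain over $L_\infty$ is only of order $\log\log\delta/\log\delta$.

Section \ref{s1} introduces the conditional extremals and the basic estimates. Their logarithmic shape is established in Section \ref{s2}, and the asymptotics of their energy in Section \ref{s3}. Section \ref{s4} contains the main theorems, and Section \ref{s5} treats bounded domains. In the Appendix, $L_\infty$ is computed for \eqref{0.bdz} on an arbitrary surface.

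\section{Conditional extremals and basic estimates}\label{s1}
Fix $x_0\in M$ and use normal coordinates $x$ centred at $x_0$. Tensors are written in a smooth orthonormal frame which agrees with the coordinate frame at $0$. On $M$, $|x|$ is the distance to $x_0$, and $B_\rho=\{|x|<\rho\}$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_1$ and supported in $B_2$. Put $\chi_\rho=\chi(\cdot/\rho)$ and $\zeta=\chi_{2\rho_0}$, where $\rho_0<1/4$ is less than a quarter of the injectivity radius. The positive constants $C,N,\gamma$ may change from line to line and are uniform in $x_0$.

We use the following standard facts \cite{See,Tay,Tri}. Powers of $\Lambda$ are classical pseudodifferential operators. An operator of order $\mu$ lowers the smoothness by $\mu$ in the scales $H^{\sigma,p}$ and $B^\sigma_{q,\infty}$. If $\mu>-d$, its kernel is $O(\operatorname{dist}^{-d-\mu})$ off the diagonal. By ellipticity, $\|u\|_X+|\bar u|$ is equivalent to $\|u\|_{H^{m,p}}$. With the norm $\|u\|_Y+|\bar u|$ on $Y$, we have
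$$
B^s_{q,1}\subset Y\subset B^s_{q,\infty}\subset B^\alpha_{\infty,\infty},\qquad H^{m,p}\subset B^0_{\infty,\infty}.
$$
The space $\HH=H^{m,p}\cap L^\infty$ is a Banach algebra. Since $mp=d$, the dilations $\varphi\mapsto\varphi(\cdot/\rho)$, $\rho\le1$, of compactly supported functions are uniformly bounded in $H^{m,p}$.

On $\R^d$, let $J(z)=|z|^{p-2}z$ and
$$
G=-a\log|x|,\qquad H=\A_0G,\qquad K=J(H).
$$
The choice of $a$ gives
\begin{equation}\label{1.H}
|H|^p=|K|^{p'}=\frac a\omega|x|^{-d}.
\end{equation}
Let $S$ be a smooth function equal to $G$ for $|x|\ge1$. For any $V$, write
$$
V_\lambda(x)=V(x/\lambda)-a\log\lambda .
$$
This scaling fixes $G$. The Fourier multiplier $\I=\Lambda^{-2m}\A_0^*$ is a left inverse of $\A_0$, and its kernel $I$ is homogeneous of degree $m-d$. The operator $\Pi=\A_0\I$ is a self-adjoint Calder\'on--Zygmund projection.

The first lemma is known: see \cite{Ad} for Riesz potentials and \cite{SS} for $\nabla^m$. We include a proof which fixes the constant.

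\begin{lemma}\label{Lem.rep}
If $w\in C_0^\infty(\R^d)$, then $w(0)=\int K\cdot\A_0w$. If $F\in L^p$ has compact support not containing $0$, then $\I F(0)=\int K\cdot\Pi F$.
\end{lemma}
\begin{proof}
The field $K$ is equivariant under $O(d)$ and homogeneous of degree $m-d$. The Fourier transform of $\A_0^*K$ is therefore a radial function of degree $0$, so $\A_0^*K$ is $c$ times the Dirac mass. Test this on $w=a+x\cdot\nabla S\in C_0^\infty$. We have $\A_0w=(x\cdot\nabla+m)\A_0S$, and $\A_0S=H+O(|x|^{-d-m})$ at infinity. By \eqref{1.H},
$$
ca=\int\operatorname{div}\big(x\,(K\cdot\A_0S)\big)\,dx=a .
$$
Thus $c=1$. It follows that $\Pi K=I(-\,\cdot)$, which gives the second identity.
\end{proof}

We next compare $M$ with $\R^d$ at small scales.

\begin{lemma}\label{Lem.loc}
For small $\rho$ and small $|x|$,
\begin{gather}
\|\A u-\A_0(\zeta u)\|_{L^p(B_\rho)}\le C\rho^\gamma\|u\|_{H^{m,p}},\label{1.loc}\\
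\A(\zeta G)=H+O(|x|^{\gamma-m}),\qquad\|\zeta S_\rho\|_{\HH}\le C\log(1/\rho).\label{1.AG}
\end{gather}
If $V=G$ outside $B_\rho$ and one of $\|\zeta V\|_Y$, $\|V\|_{Y_0}$ is finite, then
\begin{equation}\label{1.Y}
\|\zeta V\|_Y=(1+O(\rho^\gamma))\|V\|_{Y_0}+O(\rho^{-N}).
\end{equation}
\end{lemma}
\begin{proof}
The principal symbols of $\A$ and $\A_0$ agree at $x=0$. Hence, on $B_{\rho_0}$,
\begin{equation}\label{1.freeze}
\A u-\A_0(\zeta u)=\sum_{j=1}^dx_jP_ju+P_0u,
\end{equation}
where $P_1,\dots,P_d$ have order $m$ and $P_0$ has order $m-1$. Since $H^{1,p}\subset L^{p_1}$ for some $p_1>p$, H\"older's inequality gives \eqref{1.loc}.

The function $\zeta G$ is the sum of $\zeta S_{\rho_0}$ and of the bumps $S_{\rho/2}-S_\rho$, $\rho=2^{-j}\rho_0$, $j\ge0$. These bumps are dilations of one test function. An operator $P$ of order at most $\mu$, where $\mu>0$, sends such a bump to $O(\rho^d(\rho+|x|)^{-d-\mu})$. Summing gives $P(\zeta G)=O(|x|^{-\mu})$. Use this in \eqref{1.freeze} with $\mu=m$ and $\mu=\max\{m-1,m/2\}$. Since $\A_0(\zeta^2G)=H+O(1)$ near $0$, the first part of \eqref{1.AG} follows. The second follows by adding $O(\log(1/\rho))$ bumps.

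For \eqref{1.Y}, note that $\|\zeta S_\rho\|_Y=O(\rho^{-N})$ and $\|S_\rho\|_{Y_0}=\rho^{-\alpha}\|S\|_{Y_0}$. The last seminorm is finite, because the derivatives of $S$ of order $s$ decay like $|x|^{-s}$ and $\alpha>0$. It thus suffices to prove
$$
\big|\|w\|_Y-\|w\|_{Y_0}\big|\le C\rho^\gamma\|w\|_Y
$$
for $w=V-S_\rho$, which vanishes outside $B_\rho$. In cases (b) and (c), the metric is Euclidean on $B_{2\rho}$ up to a factor $1+O(\rho^2)$, and lower order derivatives gain a factor $\rho$ by Poincar\'e's inequality. In case (a), we have $\|w\|_\infty\le C\|w\|_{H^{s,q}}\le C\|w\|_Y$. Put $R=\rho^{d/(2d+2\alpha)}$. On $B_R$, use the analogue of \eqref{1.loc} for $\nabla^l\Lambda^{s-l}$. Outside $B_R$, the kernel bound shows that both $L^q$ norms are at most $CR^{-d-\alpha}\|w\|_1\le C\rho^{d/2}\|w\|_Y$.
\end{proof}

Cut-offs change the seminorm $Y$ only by terms of lower order. To measure them, let $\|\cdot\|_*$ be the norm of $B^{s'}_{q,\infty}$ with $s'=s-\frac12\min\{1,\alpha\}$. It dominates $\|\cdot\|_\infty$.

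\begin{lemma}\label{Lem.cut}
If $0\le\psi\le1$ is smooth, then
$$
\|\psi u\|_Y\le\|u\|_Y+C\|\psi\|_{C^N}\|u\|_*.
$$
If also $\operatorname{supp}\psi\subset B_{\rho_0}$, then
$$
\|\zeta\I(\psi\A_0(\zeta u))-\psi u\|_Y\le C\|\psi\|_{C^N}\|u\|_*.
$$
\end{lemma}
\begin{proof}
In case (c), the first bound is the product rule for H\"older seminorms. In cases (a) and (b), the commutator of $\psi$ with the operator defining $Y$ has order $s-1$, so it maps $B^{s'}_{q,\infty}$ into $L^q$. The operator $(\zeta\I\zeta)\psi(\zeta\A_0\zeta)-\psi$ has order $-1$, so it maps $B^{s'}_{q,\infty}$ into $Y$. Both operator norms are controlled by finitely many derivatives of $\psi$.
\end{proof}

It is convenient to replace \eqref{0.theta} by a concave problem:
\begin{equation}\label{1.E}
E(u)=p'\big(u(x_0)-\bar u\big)-(p'-1)\|u\|_X^p,\qquad\Phi_{x_0}(t)=\sup_{\|u\|_Y\le t}E(u).
\end{equation}
Testing with $v/(1+\sigma)$, $\sigma\ge0$, shows that
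\begin{equation}\label{1.scale}
\|v\|_Y\le(1+\sigma)t\quad\Longrightarrow\quad\Phi_{x_0}(t)\ge E(v)-2p'\sigma\|v\|_\infty .
\end{equation}

\begin{lemma}\label{Lem.exist}
For $t\ge2$, the supremum in \eqref{1.E} is attained at a function $u$ with $\bar u=0$. For some fixed $\vartheta\in(0,1)$,
$$
\|u\|_\HH\le C(\log t)^N,\qquad\|u\|_*\le Ct^{1-\vartheta}.
$$
\end{lemma}
\begin{proof}
The set $\{\bar u=0,\ \|u\|_Y\le t\}$ is compact in $C(M)$, and $E$ is upper semicontinuous on it. Splitting $u$ at the frequency $t^{1/\alpha}$ gives $\|u\|_\infty\le C(\|u\|_X\log t+1)$. Also $E(u)\ge E(0)=0$, that is, $\|u\|_X^p\le p\,u(x_0)$. Together these give the first bound. The second follows by interpolation between $B^s_{q,\infty}$ and $B^0_{q,\infty}$.
\end{proof}

\section{The logarithmic shape of the conditional extremals}\label{s2}
In this section and the next, $t$ is large, $u$ is the maximiser from Lemma \ref{Lem.exist}, and $r=t^{-\theta}$. We call a quantity
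\begin{itemize}
\item \emph{small} if it is $O(t^{-\gamma})$ for some $\gamma>0$;
\item \emph{logarithmic} if it is $O((\log t)^N)$;
\item \emph{tame} if it is $O(r^{-N})$ with $N$ independent of $\theta$.
\end{itemize}
Only finitely many tame bounds will occur. We fix $\theta>0$ so that all of them are $O(t^{\vartheta/2})$. Then a tame quantity multiplied by $1+\|u\|_*$ is $t$ times a small one. Put
$$
f=\A_0(\zeta u),\qquad g=f-H .
$$
The norm $\|f\|_p$ is logarithmic. The following lemma is the key step.

\begin{lemma}\label{Lem.neck}
There is $\beta\in(0,1/8)$ such that the $L^p$ norm of $g$ on the annulus $r^{1+2\beta}<|x|<r^{1-2\beta}$ is small.
\end{lemma}
\begin{proof}
\emph{Step 1. A competitor.} Let $0<\eta\le\frac12\min\{m,d-m\}$; it will be fixed below. Take $h\in C_0^\infty(\frac12,\frac32)$ with $0\le h\le1$ and $h=1$ on $[\frac34,\frac54]$. Define
$$
\psi_0(x)=\frac1{\cosh(\eta\log(|x|/r))},\qquad\psi(x)=h\Big(\frac{\log|x|}{\log r}\Big)\psi_0(x).
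$$
Then $\psi$ is supported in $r^{3/2}<|x|<r^{1/2}$ and $\|\psi\|_{C^N}$ is tame. For large $t$ we have $|x||\nabla\psi_0|\le\eta\psi_0$ and $|x||\nabla\psi|\le2\eta\psi_0$. With $\lambda=|\log(|x|/|y|)|$, it follows that
\begin{equation}\label{2.slow}
|\psi(x)-\psi(y)|\le2\eta\lambda e^{\eta\lambda}\min\{\psi_0(x),\psi_0(y)\}.
\end{equation}
Put $w_0=\I(\psi g)$ and $w=\zeta w_0$. The norms $\|\psi g\|_p$ and $\|w\|_{H^{m,p}}$ are logarithmic, and
$$
|\bar w|\le C\|\psi g\|_1\le Cr^{d/(2p')}\|\psi g\|_p .
$$
The function $\zeta\I(\psi H)$ has tame $Y$ seminorm. By the second part of Lemma \ref{Lem.cut}, $\|w-\psi u\|_Y/t$ is therefore small. The first part, applied to $1-\psi$, gives $\|u-w\|_Y\le(1+\sigma)t$ with $\sigma>0$ small.

\emph{Step 2. The first variation.} By convexity, $(u-\tau w)/(1+\tau\sigma)$ is admissible in \eqref{1.E} for $0\le\tau\le1$. Differentiating at $\tau=0$ gives
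\begin{equation}\label{2.var}
\int_MJ(\A u)\cdot\A w-w(x_0)\le\sigma\big(u(x_0)-\|u\|_X^p\big)-\bar w ,
\end{equation}
and the right-hand side is small.

We transfer this to $\R^d$. Let $R=r^{1/4}$. Outside $B_R$, both $\A w$ and $\A_0w_0=\Pi(\psi g)$ are $O(|x|^{-d}\|\psi g\|_1)$, so their $L^p$ norms there are small. On $B_R$, the differences $\A u-f$ and $\A w-\A_0(\zeta w)$ are small in $L^p$ by \eqref{1.loc}. Moreover, $\A_0(\zeta w-w_0)=O(\|\psi g\|_1)$ there, and the volume density is $1+O(R^2)$. The map $J:L^p\to L^{p'}$ is H\"older continuous on balls, with a constant polynomial in the radius. Hence the integral in \eqref{2.var} differs from $\int_{\R^d}J(f)\cdot\Pi(\psi g)$ by a small amount. By Lemma \ref{Lem.rep}, $w(x_0)=\int K\cdot\Pi(\psi g)$. Thus
\begin{equation}\label{2.var0}
\int_{\R^d}(J(f)-J(H))\cdot\Pi(\psi g)\le Ct^{-\gamma}.
\end{equation}

\emph{Step 3. Absorbing the commutator.} Put $D=(J(f)-J(H))\cdot g$ and $z=|g|/|H|$. Let $\varphi(z)=z(1+z)^{p-2}$, which is increasing. The elementary inequalities for $J$ read
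$$
|J(f)-J(H)|\le C|H|^{p-1}\varphi(z),\qquad D\ge C^{-1}|H|^pz\varphi(z).
$$
Since $g$ is in the range of $\A_0$, we have $\Pi g=g$ and $\Pi(\psi g)=\psi g+[\Pi,\psi]g$. The kernel of $\Pi$ is $O(|x-y|^{-d})$. By \eqref{2.slow} and \eqref{1.H},
\begin{multline*}
\int|J(f)-J(H)|\,|[\Pi,\psi]g|\\
\le C\eta\iint T(x,y)\min\{\psi_0(x),\psi_0(y)\}\,\varphi(z(x))\,z(y)\,\frac{dx}{|x|^d}\frac{dy}{|y|^d},
\end{multline*}
where $T(x,y)=|x|^m|y|^{d-m}|x-y|^{-d}\lambda e^{\eta\lambda}$.

The integrals $\int T\,|y|^{-d}dy$ and $\int T\,|x|^{-d}dx$ are constants, by homogeneity, and are bounded uniformly in $\eta$. Indeed, the factor $\lambda$ makes the diagonal singularity integrable, and the restriction on $\eta$ gives convergence at $0$ and at infinity. Since $\varphi$ is increasing,
$$
\varphi(z(x))z(y)\le z(x)\varphi(z(x))+z(y)\varphi(z(y)).
$$
Consequently \eqref{2.var0} gives
$$
\int\psi D\le C_*\eta\int\psi_0D+Ct^{-\gamma},
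$$
with $C_*$ independent of $\eta$. Fix $\eta\le1/(2C_*)$. Because $D\le C(|f|^p+|H|^p)$, the integral $\int\psi_0D$ is finite, and
$$
\int(\psi_0-\psi)D\le Cr^{\eta/4}(\|f\|_p^p+1).
$$
Therefore $\int\psi_0D\le Ct^{-\gamma}$.

On the annulus in the statement, $\psi_0\ge r^{2\beta\eta}$. Choose $\beta$ so that the integral of $D$ over this annulus is $O(t^{-\gamma/2})$. The integral of $|H|^p$ over it is logarithmic. It remains to use $z^p\le\eb^p+2\eb^{-1}z\varphi(z)$, valid for $0<\eb\le1$, with $\eb=t^{-\gamma/4}$.
\end{proof}

We now pass from $\A_0u$ to $u$ itself. Put $\rho_1=r^{1+\beta}$, and let $\rho_2\in(\frac12r^{1-\beta},r^{1-\beta}]$ be such that $\rho_2/\rho_1$ is a power of $2$.

\begin{corollary}\label{Cor.neck}
There is a number $c$ of logarithmic size such that the function $(\chi_{\rho_2}-\chi_{\rho_1})(u-G-c)$ is small in $H^{m,p}$.
\end{corollary}
\begin{proof}
For $\rho=2^j\rho_1\le\rho_2$, $j\ge0$, put $Z(x)=(\zeta u-G)(\rho x)$ and $g_\rho=\A_0Z=\rho^mg(\rho\,\cdot)$. For some constant $c_\rho$,
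$$
Z(x)=c_\rho+\int\big(I(x-y)-1_{\{|y|>16\}}I(-y)\big)\cdot g_\rho(y)\,dy,
$$
because the two sides have the same distributional gradient on $\R^d$.

Let $\mathcal C=\{\frac12<|x|<8\}$. The part of the integral over $\frac14<|y|<16$ is bounded in $H^{m,p}(\mathcal C)$ by a constant times the $L^p$ norm of $g_\rho$ on that set. The rest is smooth on $\mathcal C$, and each of its derivatives is bounded by $C\int|g_\rho|(1+|y|)^{m-d-1}dy$. By H\"older's inequality on dyadic annuli,
$$
\|Z-c_\rho\|_{H^{m,p}(\mathcal C)}\le C\sum_{i\in\mathbb Z}2^{-\gamma|i|}\|g\|_{L^p(2^i\rho<|x|<2^{i+1}\rho)} .
$$
All the norms on the right are logarithmic. Those with $2^{|i|}\le r^{-\beta/2}$ are small by Lemma \ref{Lem.neck}. So the sum is small.

Neighbouring annuli overlap, so $c_\rho-c_{2\rho}$ is small. There are $O(\log t)$ values of $\rho$, hence every $c_\rho$ differs from $c:=c_{\rho_1}$ by a small amount. The number $c$ is logarithmic, since $Z$ is logarithmic on $\mathcal C$. Now write $\chi_{\rho_2}-\chi_{\rho_1}$ as the sum of the functions $\chi_{2\rho}-\chi_\rho$, and rescale each term.
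\end{proof}

\section{Asymptotic expansion of the energy}\label{s3}
An \emph{inner profile} is a continuous function $V\in H^{m,p}_{\rm loc}(\R^d)$ with $\|V\|_{Y_0}<\infty$ which equals $G$ outside some ball. An \emph{outer profile} at $x_0$ is a function $U=\zeta G+U'$ on $M$, where $U'\in\HH$ equals a constant $c_U$ near $x_0$. We call $U$ smooth if $U'\in C^\infty(M)$. The renormalised energies are
\begin{align*}
\F(V)&=p'V(0)-(p'-1)\lim_{R\to\infty}\Big(\int_{B_R}|\A_0V|^p-a\log R\Big),\\
\M(U)&=p'(c_U-\bar U)-(p'-1)\lim_{\rho\to0}\Big(\int_{M\setminus B_\rho}|\A U|^p+a\log\rho\Big).
\end{align*}
The proof of Lemma \ref{Lem.glue} shows that the limits exist. A change of variables gives
\begin{equation}\label{3.scale}
\F(V_\lambda)=\F(V)-a\log\lambda,\qquad\|V_\lambda\|_{Y_0}=\lambda^{-\alpha}\|V\|_{Y_0}.
\end{equation}
Define
\begin{equation}\label{3.em}
\mathfrak e=\sup_V\Big\{\F(V)-\frac a\alpha\log\|V\|_{Y_0}\Big\},\qquad\mathfrak m(x_0)=\sup_{U\text{ smooth}}\M(U).
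\end{equation}
Thus $\mathfrak e$ does not depend on $M$, and $\mathfrak m$ does not depend on $Y$. Two profiles are glued by $U\#V=\zeta V+U'$.

\begin{lemma}\label{Lem.glue}
Suppose that $V=G$ outside $B_{R_1}$ and $U'=c_U$ on $B_{R_2}$, where $16R_1\le R_2\le\rho_0$. Put $Q=\|\zeta V\|_\HH+\|U'\|_\HH+\log(1/R_1)$. Then
$$
|E(U\#V)-\M(U)-\F(V)|\le CQ^N(R_1/R_2)^\gamma .
$$
\end{lemma}
\begin{proof}
The operator $\A$ annihilates constants, and $\|V-G\|_1\le CQR_1^d$. The kernel bounds therefore give
\begin{align}
|\A U'|&\le CQR_2^{-m}&&\text{on }B_{R_2/2},\label{3.k1}\\
|\A(V-G)|+|\A_0(V-G)|&\le CQR_1^d|x|^{-d-m}&&\text{outside }B_{2R_1}.\label{3.k2}
\end{align}
By \eqref{1.AG} and \eqref{3.k1}, the product of $|\A U|^p$ and the volume density differs from $|H|^p$ on $B_{R_2/2}$ by at most $CQ^p|x|^{-d}(|x|/R_2)^\gamma$. By \eqref{3.k2}, $|\A_0V|^p$ differs from $|H|^p$ outside $B_{2R_1}$ by at most $CQ^p|x|^{-d}(R_1/|x|)^d$. In view of \eqref{1.H}, the limits defining $\M$ and $\F$ exist.

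Put $\rho=\sqrt{R_1R_2}\le(R_1/R_2)^{1/2}$. Up to an error of the stated size, both limits can be replaced by their values at the radius $\rho$. The terms $\pm a\log\rho$ cancel, and $\M(U)+\F(V)$ becomes
$$
p'(V(0)+c_U-\bar U)-(p'-1)\Big(\int_{M\setminus B_\rho}|\A U|^p+\int_{B_\rho}|\A_0V|^p\Big).
$$
Let $v=U\#V$. Then $v(x_0)=V(0)+c_U$ and $v-U=V-G$. With errors of the same size, $\bar v=\bar U$, and $\A v=\A U$ in $L^p(M\setminus B_\rho)$ by \eqref{3.k2}. Likewise $\A v=\A_0V$ in $L^p(B_\rho)$. This follows from \eqref{3.k1}, from \eqref{1.loc} applied to $\zeta V$, and from the boundedness of $\A_0((1-\zeta^2)G)$ on $B_\rho$. All the $L^p$ norms involved are $O(Q)$, so the lemma follows.
\end{proof}

The conditional extremal can be split into such profiles almost without loss.

\begin{lemma}\label{Lem.split}
For large $t$ there are an inner profile $V$ and a smooth outer profile $U$ with the following properties:
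\begin{itemize}
\item[(i)] $V=G$ outside $B_{2\rho_1}$, and $U'=c_U$ on $B_{\rho_2/4}$;
\item[(ii)] $\|\zeta V\|_\HH+\|U'\|_\HH$ is logarithmic, and $\|U'\|_Y$ is tame;
\item[(iii)] $\|V\|_{Y_0}\le t(1+Ct^{-\gamma})$ and $\Phi_{x_0}(t)\le\M(U)+\F(V)+Ct^{-\gamma}$.
\end{itemize}
\end{lemma}
\begin{proof}
With $c$ from Corollary \ref{Cor.neck}, put
$$
V=\chi_{\rho_1}(u-c)+(1-\chi_{\rho_1})G,\qquad U_1=\chi_{\rho_2}(G+c)+(1-\chi_{\rho_2})u .
$$
Then
$$
\zeta V=\chi_{\rho_1}(u-c)+(1-\chi_{\rho_1})\zeta S_{\rho_1},\qquad U_1'=c\chi_{\rho_2}+(1-\chi_{\rho_2})(u-\zeta S_{\rho_2}).
$$
Both are logarithmic in $\HH$, by the algebra property and \eqref{1.AG}. Lemma \ref{Lem.cut} and \eqref{1.Y} give the bound for $\|V\|_{Y_0}$. Moreover,
$$
u-U_1\#V=(\chi_{\rho_2}-\chi_{\rho_1})(u-G-c).
$$
This function vanishes at $x_0$ and is small in $H^{m,p}$. By Lemma \ref{Lem.glue},
\begin{equation}\label{3.rough}
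\Phi_{x_0}(t)=E(u)=\M(U_1)+\F(V)+O(t^{-\gamma}).
\end{equation}

It remains to smooth $U_1$. Let $v=U_1\#S_{\rho_1}$ and $v_\tau=e^{\tau\Delta}v$, so that $\bar v_\tau=\bar v$. We claim that
\begin{equation}\label{3.heat}
\|v_\tau\|_X\le\|v\|_X+C\tau\|v\|_{H^{m,p}},\qquad\|v_\tau-v\|_{C^d(B_{\rho_2/2})}\le C\tau r^{-N}.
\end{equation}
The heat semigroup commutes with $\Lambda$. By the Ricci identities, $\nabla^k\Delta-\Delta\nabla^k$ has order at most $k$, where $\Delta$ acts on tensors as the connection Laplacian. The semigroup of that Laplacian is a contraction in $L^p$, being dominated by the scalar one \cite{HSU}. Duhamel's formula now gives the first bound. For the second, write $v=(\zeta S_{\rho_1}+c)+(U_1'-c)$. The first term is smooth with tame derivatives. The second is logarithmic in $L^\infty$ and vanishes on $B_{\rho_2}$, so the Gaussian bounds for derivatives of the heat kernel apply.

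Take $\tau=r^{N_1}$, with $N_1$ large and independent of $\theta$, and put
$$
\tilde v=\chi_{\rho_2/4}\,v+(1-\chi_{\rho_2/4})v_\tau .
$$
By \eqref{3.heat}, $\tilde v-v_\tau$ is small in $C^d(M)$, and $E(\tilde v)\ge E(v)-Ct^{-\gamma}$. The function $U':=\tilde v-\zeta S_{\rho_1}$ is smooth and equals $c$ on $B_{\rho_2/4}$. It is logarithmic in $\HH$. It is tame in $Y$, since $\|v_\tau\|_{C^j}\le C\tau^{-j/2}\|v\|_\infty$. Finally, $\tilde v=U\#S_{\rho_1}$ for $U=\zeta G+U'$. Lemma \ref{Lem.glue}, applied to $v$ and to $\tilde v$, gives $\M(U)\ge\M(U_1)-Ct^{-\gamma}$. Combine this with \eqref{3.rough}.
\end{proof}

\begin{theorem}\label{Th.Phi}
The number $\mathfrak e$ is finite and the function $\mathfrak m$ is bounded. As $t\to\infty$, uniformly in $x_0$,
$$
\Phi_{x_0}(t)=\frac a\alpha\log t+\mathfrak e+\mathfrak m(x_0)+O(t^{-\gamma}).
$$
\end{theorem}
\begin{proof}
Put $\phi(t)=\Phi_{x_0}(t)-\frac a\alpha\log t$. Lemma \ref{Lem.split} and \eqref{3.em} give
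\begin{equation}\label{3.up}
\phi(t)\le\mathfrak e+\mathfrak m(x_0)+Ct^{-\gamma}.
\end{equation}

Next take the same profiles and $\lambda=2^{1/\alpha}$. By \eqref{1.Y} and \eqref{3.scale}, we have $\|U\#V_\lambda\|_Y\le\frac t2(1+Ct^{-\gamma})$, and $\|\zeta V_\lambda\|_\HH$ is still logarithmic. Hence \eqref{1.scale} and Lemma \ref{Lem.glue} give
$$
\Phi_{x_0}(t/2)\ge\M(U)+\F(V)-\frac a\alpha\log2-Ct^{-\gamma}.
$$
Thus $\phi(t)\le\phi(t/2)+Ct^{-\gamma}$. The errors are summable along a geometric progression, so
\begin{equation}\label{3.mon}
\phi(2^jt)\le\phi(t)+Ct^{-\gamma}\qquad\text{for all }j\ge0 .
\end{equation}

Finally, fix any inner profile $V$ and any smooth outer profile $U$, and let $\lambda\to0$. Then $\|\zeta V_\lambda\|_\HH=O(\log(1/\lambda))$ by \eqref{1.AG}. Lemma \ref{Lem.glue} gives
$$
E(U\#V_\lambda)=\M(U)+\F(V)-a\log\lambda+o(1).
$$
Using \eqref{1.Y} with $\rho$ a small power of $\lambda$, we also get
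$$
\|U\#V_\lambda\|_Y\le(1+O(\lambda^\gamma))\lambda^{-\alpha}\|V\|_{Y_0}.
$$
Apply \eqref{1.scale} with $t=\lambda^{-\alpha}\|V\|_{Y_0}$, and take the supremum over $U$ and $V$. This yields $\liminf_{t\to\infty}\phi(t)\ge\mathfrak e+\mathfrak m(x_0)$. Together with \eqref{3.mon}, we obtain
$$
\mathfrak e+\mathfrak m(x_0)\le\phi(t)+Ct^{-\gamma}.
$$
Neither supremum is $-\infty$, so both are finite. With \eqref{3.up}, this proves the expansion. Fixing $t$ in it shows that $\mathfrak m$ is bounded.
\end{proof}

\section{The sharp inequality and its extremals}\label{s4}
We can now return to the function $\Theta$. Put
\begin{equation}\label{4.L}
b=\mathfrak e+\sup_{x\in M}\mathfrak m(x),\qquad L_\infty=\log\kappa+\frac b\kappa .
\end{equation}

\begin{theorem}\label{Th.theta}
Let $\Theta$ and $\Theta_0$ be given by \eqref{0.theta}, \eqref{0.theta0} and \eqref{4.L}. There is $\gamma>0$ such that $\Theta(\delta)=\Theta_0(\delta)+O(\delta^{-\gamma})$ as $\delta\to\infty$. In particular,
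\begin{equation}\label{4.exp}
\Theta(\delta)=\kappa\Big(\log\delta+\log\log\delta+L_\infty+\frac{\log\log\delta}{\log\delta}+O\Big(\frac1{\log\delta}\Big)\Big).
\end{equation}
\end{theorem}
\begin{proof}
By Theorem \ref{Th.Phi}, and since $a/\alpha=p\kappa$,
\begin{equation}\label{4.Phi}
\Phi(t):=\max_{\bar u=0,\ \|u\|_Y\le t}\big\{p'\|u\|_\infty-(p'-1)\|u\|_X^p\big\}=p\kappa\log t+b+O(t^{-\gamma}).
\end{equation}
Given a large $\delta$, take $y$ from \eqref{0.theta0} and put $n=\kappa y$, $t=(n\delta)^{1/p}$. Then $p\kappa\log t+b=n+p\kappa$.

If $u$ is admissible in \eqref{0.theta}, we may test \eqref{4.Phi} with $n^{1/p}u$. This gives
$$
n^{1/p}\|u\|_\infty\le n+(p-1)\kappa+O(\delta^{-\gamma}).
$$
Hence $\Theta(\delta)\le\Theta_0(\delta)+O(\delta^{-\gamma})$.

Conversely, let $u$ be a maximiser in \eqref{4.Phi}. Put $P=\|u\|_\infty$ and $R=\|u\|_X^p$; both are logarithmic by Lemma \ref{Lem.exist}. Consider
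$$
\varphi(\lambda)=p'\lambda P-(p'-1)\lambda^pR-p\kappa\log\lambda,\qquad\tfrac12\le\lambda\le2 .
$$
Testing $\Phi(\lambda t)$ with $\lambda u$ gives $\varphi(\lambda)\le n+p\kappa+O(t^{-\gamma})$, with equality for $\lambda=1$. The derivative $\varphi''$ is logarithmic. Taking $\lambda=1\pm t^{-\gamma/2}$, we see that $\varphi'(1)=p'(P-R)-p\kappa$ is small. Since $\varphi(1)=R+p'(P-R)$, it follows that
$$
R=n+O(\delta^{-\gamma}),\qquad P=n+(p-1)\kappa+O(\delta^{-\gamma}).
$$
The function $u/\|u\|_X$ now shows that $\Theta(\delta+C\delta^{1-\gamma})\ge\Theta_0(\delta)-C\delta^{-\gamma}$. As $\delta\Theta_0'(\delta)$ is bounded for large $\delta$, this is the required lower bound.

Finally, $\Theta_0/\kappa=y+p+O(1/y)=\log\delta+\log y+L_\infty+O(1/y)$, and $y=\log\delta+\log\log\delta+O(1)$. This gives \eqref{4.exp}.
\end{proof}

The fourth term in \eqref{4.exp} is positive and dominates the error. As in \cite{BDZ}, this leads to the existence of extremals.

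\begin{theorem}\label{Th.main}
Let $M$, $X$ and $Y$ be as in the Introduction, and let $\delta_0\ge1$.
\begin{itemize}
\item[(i)] There is a constant $L$ such that \eqref{0.main} holds for all nonzero $u\in H^{m,p}\cap Y$ with zero mean. The least such $L$ satisfies $L>L_\infty$.
\item[(ii)] The bracket in \eqref{0.main} cannot be replaced by $\lambda_1\log\delta+\lambda_2\log(1+\log\delta)+C$ if $\lambda_1<1$, or if $\lambda_1=1$ and $\lambda_2<1$.
\item[(iii)] If $s>m$, or if $\log\delta_0\ge2(p-1)-L_\infty$, then some nonzero $u$ gives equality in \eqref{0.main} with the least $L$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\Psi(\delta)=\log\delta+\log(1+\log\delta)$. By \eqref{4.exp},
\begin{equation}\label{4.gain}
\Theta(\delta)/\kappa-\Psi(\delta)=L_\infty+(1+o(1))\frac{\log\log\delta}{\log\delta}.
\end{equation}
Both $\Theta$ and $\Psi$ are nondecreasing, so the least constant is
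$$
L=\sup_{\delta\ge\delta_0}\{\Theta(\delta)/\kappa-\Psi(\delta)\}.
$$
Statements (i) and (ii) follow from \eqref{4.gain}.

Take a maximising sequence $u_j$ for $L$ with $\|u_j\|_X=1$. Since $L>L_\infty$, the numbers $\delta(u_j)$ are bounded. Along a subsequence, $\delta(u_j)\to\delta_*$ and $u_j\to u$ uniformly. Then
$$
\|u\|_X\le1,\qquad\|u\|_Y^p\le\delta_*,\qquad\|u\|_\infty^{p'}=\kappa(\Psi(\delta_*)+L).
$$
If $\|u\|_X=1$, then $\delta(u)\le\delta_*$ and $u$ is an extremal. This is the case for $s>m$, because the embedding $Y\subset H^{m,p}$ is then compact.

Under the other hypothesis, $\Psi(\delta_*)+L>2(p-1)$, so $u\ne0$. Put $\xi=\|u\|_X^{-p}\ge1$. Inequality \eqref{0.main} for $u$ gives
$$
\xi^{1/(p-1)}(\Psi(\delta_*)+L)\le\Psi(\xi\delta_*)+L\le\Psi(\delta_*)+L+2\log\xi .
$$
Since $\xi^{1/(p-1)}-1\ge(\log\xi)/(p-1)$, this forces $\xi=1$.
\end{proof}

\section{Bounded domains}\label{s5}
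Let $\Omega\subset\R^d$ be bounded, open and nonempty. Assume that the seminorms are local. That is, $m-k$ is an even integer, and so is $s-l$ in case (a). This includes $\A=\nabla^m$ for all $1\le m<d$. We replace the condition $\bar u=0$ by the condition that the continuous function $u$ on $\R^d$ vanishes outside $\Omega$. Outer profiles are also required to vanish outside $\Omega$, and the mean values are dropped from $E$ and $\M$.

\begin{theorem}\label{Th.dom}
If $\Omega$ is Lipschitz, Theorems \ref{Th.theta} and \ref{Th.main} hold in this setting, with the supremum in \eqref{4.L} taken over $\Omega$. For arbitrary $\Omega$,
$$
\Theta(\delta)=\kappa(\log\delta+\log\log\delta)+O(1),
$$
so \eqref{0.main} holds with some $L$, and both leading constants are sharp.
\end{theorem}
\begin{proof}
We first estimate $\Phi_{x_0}$ in terms of the distance to the complement. Let $x_0=0$, and suppose that $B_{C_0\rho}$, $C_0\ge1$, contains a ball of radius $\rho$ disjoint from $\Omega$. Let $\nu'$ be a standard mollifier of unit mass supported in that ball. Take $\nu\in C_0^\infty(B_1)$ with unit mass and vanishing moments of orders $1,\dots,[\alpha]$. Put $\eb=t^{-1/\alpha}$ and $\nu_\eb=\eb^{-d}\nu(\cdot/\eb)$, and assume $\eb\le\rho$.

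If $\|u\|_Y\le t$, the embedding $Y\subset B^\alpha_{\infty,\infty}$ and Lemma \ref{Lem.rep} give
$$
u(0)=\int u\,(\nu_\eb-\nu')+O(1)=\int F\cdot\A_0u+O(1),\qquad F=K*(\nu_\eb-\nu').
$$
By the homogeneity of $K$,
\begin{align*}
|F|&\le C\eb^{m-d}&&\text{for }|x|\le2\eb,\\
|F-K|&\le C(\eb|x|^{m-d-1}+\rho^{m-d})&&\text{for }2\eb<|x|\le2C_0\rho,\\
|F|&\le C\rho|x|^{m-d-1}&&\text{for }|x|>2C_0\rho .
\end{align*}
Hence $\int|F|^{p'}\le a\log(\rho/\eb)+C$ by \eqref{1.H}. Young's inequality yields
\begin{equation}\label{5.bd}
\Phi_{x_0}(t)\le\frac a\alpha\log t+a\log\rho+C,\qquad t\ge\rho^{-\alpha},
\end{equation}
with $C$ independent of $\rho$ and $x_0$.

Let $\Omega$ be Lipschitz, and regard it as a subset of a large flat torus; this does not change the seminorms. We claim that Theorem \ref{Th.Phi} holds uniformly for $\operatorname{dist}(x_0,\partial\Omega)\ge\rho_*$, for any fixed $\rho_*>0$. Take $\rho_0\le\rho_*/10$. Apart from the heat semigroup in Lemma \ref{Lem.split}, every operation in Sections \ref{s1}--\ref{s3} preserves the Dirichlet condition.

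To replace the semigroup, choose a smooth vector field which is uniformly transversal to $\partial\Omega$, points outwards, and is supported within distance $\rho_*/2$ of $\partial\Omega$. Let $\varphi_\tau$ be its flow. For small $\tau$, the function $v\circ\varphi_\tau$ vanishes within distance $2c_1\tau$ of $\R^d\setminus\Omega$, with a fixed $c_1>0$. Let $v_\tau$ be its convolution with a nonnegative mollifier of radius $c_1\tau$. The first bound in \eqref{3.heat} follows from the chain rule, since convolution does not increase $\|\cdot\|_X$. The second holds because $\varphi_\tau$ is the identity on $B_{\rho_2}$, where $v$ has tame derivatives. Also $\|v_\tau\|_\HH\le C\|v\|_\HH$ and $\|v_\tau\|_{C^j}\le C\tau^{-j}\|v\|_\infty$. The proof of Lemma \ref{Lem.split} uses nothing else, and the claim follows.

By the exterior cone property, \eqref{5.bd} applies with $\rho=\rho_*$ at every point within distance $\rho_*$ of the boundary, with $C_0$ independent of $\rho_*$. Compare with one fixed interior point and take $\rho_*$ small. Then points near the boundary contribute neither to $\sup\mathfrak m$ nor, for large $t$, to $\Phi(t)$. Thus \eqref{4.Phi} holds, and Section \ref{s4} applies unchanged.

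For arbitrary $\Omega$, use \eqref{5.bd} with $\rho=\operatorname{diam}\Omega$. The first half of the proof of Theorem \ref{Th.theta} then gives the upper bound for $\Theta$. The lower bound comes from a ball contained in $\Omega$.
\end{proof}

\section{Appendix: the constant $L_\infty$ on surfaces}
Let $d=p=2$, $\A=\nabla$ and $\|u\|_Y=\|\Delta u\|_2$, so that $a=1/(2\pi)$ and $\kappa=1/(4\pi)$. Let $\mathcal G$ be the Green's function of $-\Delta$ with zero mean and pole $x_0$. Near $x_0$, the difference $\mathcal G-G$ is Lipschitz. Its value $\mathcal R(x_0)$ at $x_0$ is the Robin constant. We write $\gamma_E$ for Euler's constant.

\begin{corollary}
On every closed connected surface, \eqref{0.bdz} holds with $\delta$ replaced by $\max\{1,\delta\}$. The best constant $L$ is attained, and
$$
L>L_\infty=4\pi\sup_M\mathcal R+1+2\gamma_E-2\log2 .
$$
\end{corollary}
\begin{proof}
Only the formula for $L_\infty$ needs proof. Let $U$ be a smooth outer profile and $Z=U-\mathcal G$. Green's formula gives
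$$
\int_{M\setminus B_\rho}|\nabla\mathcal G|^2=-a\log\rho+\mathcal R(x_0)+o(1),\qquad\int\nabla\mathcal G\cdot\nabla Z=c_U-\mathcal R(x_0)-\bar U .
$$
Hence $\M(U)=\mathcal R(x_0)-\|\nabla Z\|_2^2$. For $U=\chi_\rho(G+\mathcal R(x_0))+(1-\chi_\rho)\mathcal G$, the last norm tends to $0$ with $\rho$. So $\mathfrak m=\mathcal R$.

By \eqref{4.L}, $L_\infty-4\pi\sup\mathcal R$ is the same for all surfaces. For the square torus, it is shown in \cite[Section 3]{BDZ} that $L_\infty=1+\beta_0/\pi$ and $4\pi\mathcal R=\beta_0/\pi-2\gamma_E+2\log2$, where $\beta_0$ is the lattice constant called $\beta$ there. Subtracting gives the formula.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988), 385--398.
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
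\bibitem{BDZ} M. Bartuccelli, J. Deane and S. Zelik, Asymptotic expansions and extremals for the critical Sobolev and Gagliardo--Nirenberg inequalities on a torus, Proc. Roy. Soc. Edinburgh A 143 (2013), 445--482; arXiv:1012.2061.
\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.
\bibitem{Bir} A. Biryuk, An optimal limiting 2D Sobolev inequality, Proc. Amer. Math. Soc. 138 (2010), 1461--1470.
\bibitem{BG} H. Brezis and T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, Nonlinear Anal. 4 (1980), 677--681.
\bibitem{BW} H. Brezis and S. Wainger, A note on limiting cases of Sobolev embeddings and convolution inequalities, Comm. Partial Differential Equations 5 (1980), 773--789.
\bibitem{HSU} H. Hess, R. Schrader and D. Uhlenbrock, Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds, J. Differential Geom. 15 (1980), 27--37.
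\bibitem{IMM} S. Ibrahim, M. Majdoub and N. Masmoudi, Double logarithmic inequality with a sharp constant, Proc. Amer. Math. Soc. 135 (2007), 87--97.
\bibitem{IZ} A. Ilyin and S. Zelik, Green's function asymptotics and sharp point-wise interpolation inequalities, arXiv:1303.0957.
\bibitem{MaS} M. Majdoub and T. Saanouni, Sharp double logarithmic Brezis--Gallou\"et--Wainger inequalities in dimension four, arXiv:1301.2353.
\bibitem{MSS} K. Morii, T. Sato and Y. Sawano, Certain identities on derivatives of radial homogeneous and logarithmic functions, arXiv:1606.06155.
\bibitem{MSSW} K. Morii, T. Sato, Y. Sawano and H. Wadade, Sharp constants of Br\'ezis--Gallou\"et--Wainger type inequalities with a double logarithmic term on bounded domains in Besov and Triebel--Lizorkin spaces, Bound. Value Probl. 2010, Article 584521.
\bibitem{MSW} K. Morii, T. Sato and H. Wadade, Br\'ezis--Gallou\"et--Wainger type inequality with a double logarithmic term in the H\"older space: its sharp constants and extremal functions, Nonlinear Anal. 73 (2010), 1747--1766.
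\bibitem{MoS} K. Morii and Y. Sawano, Lower bound for sharp constants of Br\'ezis--Gallou\"et--Wainger type inequalities in higher-order critical Sobolev spaces on bounded domains, Commun. Math. Anal. 12 (2012), 1--16.
\bibitem{See} R. Seeley, Complex powers of an elliptic operator, Proc. Sympos. Pure Math. 10 (1967), 288--307.
\bibitem{SS} I. Shafrir and D. Spector, Best constants for two families of higher order critical Sobolev embeddings, arXiv:1804.07025.
\bibitem{Tay} M. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.
\bibitem{Tri} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.
\end{thebibliography}
\end{document}
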